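# A classification of loops of embeddings of surfaces in 5-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge2$ all embeddings of a closed connected $n$-manifold in $\mathbb R^{2n+1}$ are isotopic. For $n\ge3$ the fundamental group of the space of these embeddings is given by metastable theory. For $n=2$ it appears to have been known only for the sphere. We compute it for every closed connected surface $F$.

*If $F$ is orientable of genus $g$, then $\pi_1\operatorname{Emb}(F,\mathbb R^5)$ is the integral Heisenberg group of rank $2g+1$. If $F$ is non-orientable, then it is $H^1(F;\mathbb Z_2)$.*

We also determine the motion group of an oriented surface of positive genus in $\mathbb R^5$. As an application, *every oriented surface bundle over a closed oriented surface embeds fibrewise in $\mathbb R^5$*, and 5 cannot be replaced by 4. For an unknotted surface of genus at least 9 we determine which loops come from $\mathbb R^4$.

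The proofs combine Kreck's modified surgery with the cobordism invariance of the families index.

## 1. Introduction

**Main results.**

After the isotopy classification of embeddings, the next question is this: *what is the fundamental group of the space $\operatorname{Emb}(N,\mathbb R^m)$ of smooth embeddings of a closed connected $n$-manifold $N$?*

Take $m=2n+1$, the dimension in which a generic map is an embedding.

- For $n=1$ we get spaces of classical knots, see [Bu10].
- For $n\ge2$ the space is connected [Wu58].
- For $n\ge3$ its fundamental group is determined by double point invariants [Da72].

The case $n=2$ lies outside the range of [Da72]. Budney proved that $\pi_1\operatorname{Emb}(S^2,\mathbb R^5)\cong\mathbb Z$ [Bu08]. We know of no computation for any other closed surface, although embedding calculus [GW99] applies and has a rational version [FTW20]. For isotopy classes of surfaces in 5-manifolds see [KST24, Qi26]. For stable homology of spaces of surfaces see [CR17].

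Throughout, $F$ is a closed connected surface and $E:=\operatorname{Emb}(F,\mathbb R^5)$. If $F$ is orientable, we orient it, denote its genus by $g$, and set $A:=\mathbb Z$. Otherwise we set $A:=\mathbb Z_2$. Coefficients are integral unless indicated.

The *Heisenberg group* $\mathcal H_g$ has generators $a_1,b_1,\dots,a_g,b_g,t$. The relations say that $[a_i,b_i]=t$ and that all other pairs of generators commute. The invariants $W$ and $\eta$ are defined later in this section.

**Classification Theorem.** *The Whitney invariant*
$$W:\pi_1E\to H^1(F;A)$$
*is an epimorphism.*

*(a) If $F$ is orientable, then $\ker W$ is central, the Kreck invariant $\eta:\ker W\to\mathbb Z$ is an isomorphism, and*
$$\eta([\gamma,\delta])=\pm\langle W(\gamma)\cup W(\delta),[F]\rangle$$
*with a sign independent of $\gamma,\delta$. Hence $\pi_1E\cong\mathcal H_g$.*

*(b) If $F$ is non-orientable, then $W$ is an isomorphism.*

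The Haefliger trefoil generates the infinite cyclic group of knots $S^3\subset S^6$ [Ha66]. As a long knot it is the trace of a loop of embeddings $D^2\to D^5$ that are standard near the boundary [Bu08, §3]. Performing this loop in a small ball meeting $F$ in a standard disc, we obtain the *Haefliger loop* $t\in\pi_1E$.

**Addendum to the Classification Theorem.** *The Haefliger loop generates $\ker W$.*

**Corollary.** *(1) The group $\pi_1\operatorname{Emb}(S^1\times S^1,\mathbb R^5)$ is the group of unitriangular integer $3\times3$ matrices, and $\pi_1\operatorname{Emb}(\mathbb RP^2,\mathbb R^5)\cong\mathbb Z_2$.*

*(2) For an orientable surface of positive genus the Haefliger loop has infinite order but is null-homologous. For a non-orientable surface it is null-homotopic.*

A *fibrewise embedding in $\mathbb R^m$* of a bundle $N\to B$ is an embedding $N\to B\times\mathbb R^m$ over $B$. For surface bundles over surfaces, general position gives $m=7$ and metastable theory gives $m=6$.

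**Embedding Theorem.** *Every smooth bundle of closed connected oriented surfaces over a closed oriented surface embeds fibrewise in $\mathbb R^5$. If its total space has non-zero signature, then it does not embed fibrewise in $\mathbb R^4$.*

Bundles of non-zero signature exist for every fibre genus $g\ge3$ [Me73].

The surgery part of the proof (§2) adapts known techniques. The reduction of isotopy of embeddings to the spin bordism class of two glued exteriors is used in [Sk08] for 3-manifolds in $\mathbb R^6$. So are the characteristic number $\eta$ and the use of $\mathbb CP^3$ to account for a change of framing. Combining [Kr99] with Cerf's theorem to study diffeomorphisms follows [KS25, Ji26].

The non-commutativity and the applications come from the Index Lemma of §3. Over a surface that lemma is a fibrewise form of the Boéchat–Haefliger equation $c^2=\sigma$ for 4-manifolds in $\mathbb R^7$ [BH70].

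**Definition of the Whitney invariant.**

A generic 2-parameter family of surfaces in $S^5$ misses $\infty$. So $\pi_1E=\pi_1\operatorname{Emb}(F,S^5)$. Identify $F$ with its image under the base embedding. Denote by

- $T$ a closed tubular neighbourhood of $F$;
- $C$ the closure of $S^5-T$.

By general position and Alexander duality, $C$ is simply-connected and $H_2(C)\cong A$. This group is generated by the *meridian*, i.e. a fibre of the $S^2$-bundle $\partial C\to F$.

A *framed loop* is a loop of embeddings $T\to S^5$ based at the inclusion. Its derivative at a point of $T$ is a loop in the oriented frame bundle of $S^5$, which is homotopy equivalent to $SO_6$. The framed loop is *untwisted* if this loop is null-homotopic. Let $\Pi$ be the group of homotopy classes of untwisted loops.

For $\alpha\in\pi_3(SO_3)$, the *twist* $\rho_\alpha\in\Pi$ fixes $F$ and rotates the normal fibres over a disc $D\subset F$ by a map $(D\times I,\partial)\to(SO_3,1)$ representing $\alpha$.

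**Framing Lemma.** *The restriction $\Pi\to\pi_1E$ is surjective. Its kernel consists of the twists.*

*Proof.* The fibre of $\operatorname{Emb}(T,S^5)\to\operatorname{Emb}(F,S^5)$ is homotopy equivalent to the group $\mathcal G$ of orthogonal automorphisms of the normal bundle $\nu$.

A loop in $E$ lifts to a path ending at some $\beta\in\mathcal G$. The derivative of this path is a homotopy from the identity to $\mathrm{id}\oplus\beta$ through automorphisms of $TF\oplus\nu$. Hence $\det\beta=1$. Since $\pi_2(SO_3)=0$, the only obstruction to deforming $\beta$ to the identity lies in $H^1(F;\pi_1SO_3)$. It vanishes because $\pi_1SO_3\to\pi_1SO_5$ is an isomorphism. So every loop has a framed lift.

A loop in $\mathcal G$ is a section of a bundle over $F$ with fibre $\Omega SO_3$. This fibre has two components, both simply-connected. So there is a section with values in the non-trivial component, and multiplication by it turns a twisted lift into an untwisted one. A section with values in the trivial component can be made trivial outside a disc, so it is a twist. ∎

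For $\gamma\in\Pi$ let $C_\gamma$ be the exterior of the trace $T\times S^1\to S^5\times S^1$. It is the mapping torus of a diffeomorphism $\varphi_\gamma$ of $C$ fixed on $\partial C$. In particular $\partial C_\gamma=\partial C\times S^1$.

By the Wang sequence there is a unique $y\in H^2(C_\gamma;A)$ with value 1 on the meridian. It is the linking number with the trace of $F$. Let $\theta$ generate $H^1(S^1)$. Define $W(\gamma)\in H^1(\partial C;A)=H^1(F;A)$ by
$$y|_{\partial C\times S^1}=y|_{\partial C}\times1+W(\gamma)\times\theta .$$

The class $y$ exists equally for a family over a wedge of two circles, so $W$ is a homomorphism. We have $W(\rho_\alpha)=0$, because every class in $H_1(\partial C)$ is represented by a curve away from the twisted fibres, and this curve bounds in $C$. Thus $W$ is defined on $\pi_1E$.

**Definition of the Kreck invariant.**

Let $\Pi_0$ be the kernel of $W$ on $\Pi$. For $\gamma\in\Pi_0$ set
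$$Q_\gamma:=C_\gamma\cup_{\partial C\times S^1}\partial C\times D^2 .$$
This is a closed simply-connected 6-manifold. Since $W(\gamma)=0$, the Mayer–Vietoris sequence shows that $y$ extends uniquely to $Q_\gamma$ and generates $H^2(Q_\gamma;A)$.

Both pieces of $Q_\gamma$ inherit spin structures from $S^5\times D^2$. They agree on $\partial C\times *$. They agree on $*\times S^1$ because $\gamma$ is untwisted. Hence $Q_\gamma$ is spin, and we can set
$$\kappa(\gamma):=[Q_\gamma,y]\in\Omega_A:=\Omega_6^{Spin}(K(A,2)).$$

For $A=\mathbb Z$ define
$$\eta[Q,y]:=\frac{\langle p_1(Q)y-4y^3,[Q]\rangle}{24}\qquad\text{and}\qquad\eta(\gamma):=\eta(\kappa(\gamma)).$$
In §2 we show that $\eta(\gamma)$ is an integer and vanishes on twists. So $\eta$ is defined on $\ker W\subset\pi_1E$.

**The motion group.**

Let $F$ be orientable and $\mathcal D:=\operatorname{Diff}^+(F)$. Then $\mathcal E:=E/\mathcal D$ is the space of oriented surfaces of genus $g$ in $\mathbb R^5$. Its fundamental group is the *motion group* of $F$.

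Let $p:N\to B$ be an oriented $F$-bundle. Denote by $\tau$ its vertical tangent bundle, regarded as a complex line bundle, and by $e$ the Euler class of $\tau$. A *theta class* is a class $m\in H^2(N)$ with value $g-1$ on the fibre. Let $L_m$ be the line bundle with $c_1(L_m)=m$. Set
$$\lambda(m):=c_1(p_!L_m)\in H^2(B),$$
where $p_!$ is the push-forward in $K$-theory, i.e. the index of the fibrewise Cauchy–Riemann operator.

If $B$ is a closed oriented surface, then $e^2=3\sigma(N)$, and the Riemann–Roch formula gives
$$\lambda(m)=\frac{m^2}2+\frac{me}2+\frac{e^2}{12}=\frac{(2m+e)^2-\sigma(N)}8.\tag{$*$}$$

Let $J$ be the space of maps $F\to\mathbb CP^\infty$ of degree $g-1$. Let $\mathcal J\to B\mathcal D$ be the associated bundle with fibre $J$. It carries the universal $F$-bundle with a theta class. It is the topological model of the universal Picard stack of degree $g-1$, cf. [ER12]. Let $\Theta\to\mathcal J$ be the circle bundle whose Euler class is the universal class $\lambda$.

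**Motion Group Theorem.** *Let $g\ge1$.*

*(a) There is a map $\Phi:\mathcal E\to\Theta$ over $B\mathcal D$ which induces an isomorphism of fundamental groups.*

*(b) An oriented $F$-bundle over a finite 2-complex embeds fibrewise in $\mathbb R^5$ if and only if it has a theta class $m$ with $\lambda(m)=0$.*

*(c) For $g\ge2$ the motion group is an extension of the mapping class group $\operatorname{Mod}_g$ by $\mathcal H_g$. For $g\ge3$ this extension does not split.*

**The Compression Problem.**

*Which loops of embeddings in $\mathbb R^5$ can be deformed into $\mathbb R^4$?*

**Compression Theorem.** *Let $F$ be orientable and $f:F\to\mathbb R^4$ an embedding.*

*(a) The image of $\pi_1(\operatorname{Emb}(F,\mathbb R^4),f)\to\pi_1E$ consists of even powers of $t$.*

*(b) If $f$ is the standard embedding in $\mathbb R^3\subset\mathbb R^4$ and $g\ge9$, then the image contains every even power of $t$.*

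## 2. A surgery proof of the Classification Theorem

**An outline of the proof.**

We first state the lemmas and deduce the theorem. Let $x\in H^2(\mathbb CP^3;A)$ be the hyperplane class.

**Injectivity Lemma.** *The map $\kappa:\Pi_0\to\Omega_A$ is a monomorphism.*

**Twisting Lemma.** *There is $\alpha\in\pi_3(SO_3)$ such that $\kappa(\rho_\alpha)=[\mathbb CP^3,x]$.*

**Bordism Lemma.** *(a) The homomorphism $\eta$ on $\Omega_{\mathbb Z}$ is integer-valued, and its kernel is generated by $[\mathbb CP^3,x]$.*

*(b) The group $\Omega_{\mathbb Z_2}$ is generated by $[\mathbb CP^3,x]$.*

**Realization Lemma.** *(a) The Whitney invariant is surjective.*

*(b) We have $W(t)=0$. If $F$ is orientable, then $\eta(t)=\pm1$.*

**Commutator Lemma.** *Let $F$ be orientable. There is a central extension*
$$0\to\mathbb Z\to H\to H^1(F)\to0$$
*whose commutator pairing is plus or minus the cup product form, and a homomorphism $\pi_1E\to H$ covering $W$.*

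The first four lemmas are proved in this section, and the last one in §3.

*Proof of the Classification Theorem and the Addendum.* The Whitney invariant is surjective by the Realization Lemma (a). By the Framing Lemma, $\ker W$ is the quotient of $\Pi_0$ by the twists.

Suppose that $F$ is non-orientable. By the Twisting Lemma and the Bordism Lemma (b), the twists map onto $\Omega_A$. By the Injectivity Lemma they exhaust $\Pi_0$. So $\ker W=0$.

Suppose that $F$ is orientable. The homomorphism $\alpha\mapsto\eta(\rho_\alpha)$ from $\pi_3(SO_3)\cong\mathbb Z$ to $\mathbb Z$ kills the non-zero element given by the Twisting Lemma. So it is zero, and $\eta$ is defined on $\ker W$.

If $\gamma\in\Pi_0$ and $\eta(\gamma)=0$, then $\kappa(\gamma)$ is a multiple of $[\mathbb CP^3,x]$. So $\gamma$ is a twist by the Twisting and Injectivity Lemmas. Together with the Realization Lemma (b), this shows that $\eta:\ker W\to\mathbb Z$ is an isomorphism and that $t$ generates $\ker W$. In particular, $\pi_1E$ is finitely generated.

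For $g=0$ we are done. For $g\ge1$ the centre of $H$ is generated by a commutator. So the homomorphism $\pi_1E\to H$ maps $\ker W\cong\mathbb Z$ onto the centre $\mathbb Z$. By the five lemma it is an isomorphism. This gives the remaining assertions of (a). ∎

**Proof of the Injectivity Lemma.**

We use two known results.

**Diffeomorphism Theorem** ([Kr99, Corollary 4]; see also [Sk08, §2]). *Let $M_0,M_1$ be compact simply-connected 6-manifolds with equal Euler characteristics. Let $\psi:\partial M_0\to\partial M_1$ be a diffeomorphism such that $Q:=M_0\cup_\psi M_1$ is spin. Let $y:Q\to K(A,2)$ induce isomorphisms $\pi_2(M_i)\to A$ for $i=0,1$. If $[Q,y]=0\in\Omega_A$, then $\psi$ extends to a diffeomorphism $M_0\to M_1$.*

**Pseudo-isotopy Theorem** [Ce70]. *If two diffeomorphisms of a compact simply-connected manifold of dimension at least 5 are pseudo-isotopic relative to the boundary, then they are isotopic relative to the boundary.*

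*Proof that $\kappa$ is a homomorphism.* Loops $\gamma,\delta\in\Pi_0$ and their product bound a family of embeddings of $T$ over a pair of pants $P\subset\partial D^3$. Let $C_P$ be the exterior of its trace. The 7-manifold
$$C_P\cup_{\partial C\times P}\partial C\times D^3$$
is a bordism from $Q_\gamma\sqcup Q_\delta$ to $Q_{\gamma\delta}$. The class $y$ extends over it because $W(\gamma)=W(\delta)=0$. The spin structures on its two pieces agree because $\gamma$ and $\delta$ are untwisted. ∎

*Proof that $\kappa$ is injective.* Let $\psi$ be the diffeomorphism of $\partial(C\times I)$ equal to $\varphi_\gamma$ on $C\times1$ and to the identity elsewhere. Then
$$Q_\gamma\cong(C\times I)\cup_\psi(C\times I).$$
Suppose that $\kappa(\gamma)=0$. By the Diffeomorphism Theorem, $\psi$ extends to a diffeomorphism of $C\times I$. By the Pseudo-isotopy Theorem, $\varphi_\gamma$ is then isotopic to the identity relative to $\partial C$. The exact sequence of the fibration
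$$\operatorname{Diff}_\partial(C)\to\operatorname{Diff}^+(S^5)\to\operatorname{Emb}(T,S^5)$$
now shows that $\gamma$ comes from $\pi_1\operatorname{Diff}^+(S^5)$.

Take a ball $D^5\subset\operatorname{Int}C$. Composition gives a homotopy equivalence $SO_6\times\operatorname{Diff}_\partial(D^5)\to\operatorname{Diff}^+(S^5)$. The second factor fixes $T$, so $\gamma$ comes from $\pi_1SO_6$. Since $\gamma$ is untwisted, it is trivial. ∎

**Proof of the Twisting and Bordism Lemmas.**

*Proof of the Twisting Lemma* (cf. the Cobordism Lemma of [Sk08, §2]). For the constant loop we have $Q_1=\partial(C\times D^2)$, which bounds.

The manifold $Q_{\rho_\alpha}$ is obtained from $Q_1$ by cutting the $S^2$-bundle $\partial C\times D^2\to F\times D^2$ over a 3-ball and regluing by $\alpha$. So it is the fibre connected sum of $Q_1$ with the $S^2$-bundle $S_\alpha\to S^4$ whose clutching map is $\alpha$.

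Attaching $S^2\times D^4\times I$ to $(Q_1\sqcup S_\alpha)\times I$ gives a spin bordism from $Q_1\sqcup S_\alpha$ to this sum. The classes with value 1 on the fibre extend over it. Hence $\kappa(\rho_\alpha)=[S_\alpha,y]$, where $y$ generates $H^2(S_\alpha;A)$.

Take for $S_\alpha$ the twistor bundle $\mathbb CP^3\to S^4$. Then $\kappa(\rho_\alpha)=\pm[\mathbb CP^3,x]$. Replace $\alpha$ by $-\alpha$ if necessary. ∎

*Proof of the Bordism Lemma (a).* By surgery below the middle dimension, every class in $\Omega_{\mathbb Z}$ is represented by a simply-connected $Q$ such that $y:H_2(Q)\to\mathbb Z$ is an isomorphism.

By [Wa66, Theorem 5], such pairs are classified by $b_3(Q)$, $y^3$ and $p_1y$. The only relation between the last two numbers is $p_1y\equiv4y^3\bmod24$. If both vanish, then $Q$ is a connected sum of $S^2\times S^4$ and copies of $S^3\times S^3$, so $(Q,y)$ bounds. Thus
$$(y^3,p_1y):\Omega_{\mathbb Z}\to\{(k,l)\in\mathbb Z^2\ :\ l\equiv4k\bmod24\}$$
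is an isomorphism. It sends $[\mathbb CP^3,x]$ to $(1,4)$. ∎

*Proof of the Bordism Lemma (b).* Let $K:=K(\mathbb Z_2,2)$. Up to degree 8, the ring $H^*(K;\mathbb Z_2)$ is polynomial on the fundamental class $\iota$ and the classes $u:=Sq^1\iota$ and $v:=Sq^2u$. We also have $H_6(K)\cong\mathbb Z_2$. This group is detected by $\iota^3$, since $x^3\ne0$ on $\mathbb CP^3$.

In the Atiyah–Hirzebruch spectral sequence for $\Omega^{Spin}_*(K)$, the non-zero terms of total degree 6 are
$$E^2_{6,0}=H_6(K),\quad E^2_{5,1}=H_5(K;\mathbb Z_2)\cong\mathbb Z_2^2,\quad E^2_{4,2}=H_4(K;\mathbb Z_2)\cong\mathbb Z_2,\quad E^2_{2,4}=H_2(K)\cong\mathbb Z_2 .$$
The differential $d_2$ from row 1 is dual to $Sq^2$. The one from row 0 is reduction modulo 2 followed by the dual of $Sq^2$.

- Since $Sq^2\iota^2=u^2\ne0$, we have $E^3_{4,2}=0$.
- Since $Sq^2u\neq0$, the differential leaving $E^2_{5,1}$ is non-zero.
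- Since $Sq^1Sq^2(\iota u)=uv+\iota u^2\ne0$, the differential entering $E^2_{5,1}$ is non-zero on the integral Bockstein of some class in $H_8(K;\mathbb Z_2)$.

The last two facts give $E^3_{5,1}=0$. Therefore the subgroup $R\subset\Omega_{\mathbb Z_2}$ defined by $y^3=0$ has order at most 2. It is generated by $S^2\times K3$, which represents the generator of $E^2_{2,4}$.

In $\Omega_{\mathbb Z}$ the class of $S^2\times K3$ is $(0,-48)$, which is twice the class $(0,-24)$. The reduction of the latter class lies in $R$. So the generator of $R$ lies in $2R$, and $R=0$. Thus $y^3$ is injective on $\Omega_{\mathbb Z_2}$, and it is non-zero on $[\mathbb CP^3,x]$. ∎

**Proof of the Realization Lemma.**

We use the following form of "concordance implies isotopy" [Hu70]. *Let $D$ be a proper submanifold of codimension at least 3 in a compact manifold $V$. Consider proper embeddings $D\times I\to V\times I$ which are the inclusion near $D\times0\cup\partial D\times I$ and map $D\times1$ to $V\times1$. Each of them is isotopic to the inclusion through such embeddings.*

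*Proof of (a).* Take a disc $D\subset F$ and let $F_0$ be the closure of $F-D$. Let $V$ be the exterior in $S^5$ of the part of $T$ lying over $F_0$. Then $D$ is a proper submanifold of $V$.

By general position and Alexander duality, $V$ is 2-connected. So linking numbers give an isomorphism $\pi_3(V)\cong H^1(F_0)$. The latter group maps onto $H^1(F_0;A)\cong H^1(F;A)$.

Take $w\in\pi_3(V)$ and form the connected sum of $w$ with the inclusion $D\times I\to V\times I$. The target is a simply-connected 6-manifold. So by the Whitney trick this map is homotopic to an embedding, relative to a neighbourhood of the boundary. Isotope that embedding to the inclusion as above, and restrict the isotopy to $D\times1$. We get a loop of embeddings $D\to V$, fixed near $\partial D$, which sweeps out the class $\pm w$.

Extend this loop by the identity on $F_0$. Since $\pi_2(SO_3)=0$, it has a framed lift $\gamma$ which is constant over $F_0$. This lift is untwisted.

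Let $a\subset\partial C$ be a closed curve lying over $F_0$, and let $\Delta\subset S^5$ be a disc bounded by $a$. The value of $W(\gamma)$ on $a$ is the intersection number of $\Delta\times S^1$ with the trace of $F$. Up to sign this is the linking number of $a$ with $w$. So $W(\gamma)$ is the image of $\pm w$. ∎

*Proof of (b).* The loop $t$ has a framed lift supported in a small ball. This lift is untwisted, and $W(t)=0$.

Let $X_t$ and $X_1\cong S^2\times D^4$ be the exteriors in $D^5\times I$ of the traces of $t$ and of the constant loop. The framing identifies their boundaries. The manifold $Q_t$ is obtained from the null-bordant manifold $Q_1$ by replacing $X_1$ with $X_t$. Hence
$$\kappa(t)=[X_t\cup(-X_1),y].$$
The manifold on the right is the result of surgery on $S^6$ along the framed Haefliger trefoil. For such a surgery, $\eta$ equals the Haefliger invariant of the knot up to sign ([Wa66, Theorem 4]; see also [Sk08, §2]). So $\eta(t)=\pm1$. ∎

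## 3. Proof of the Commutator Lemma and the Motion Group Theorem

From now on $F$ is oriented, and $\omega\in H^2(F)$ is its orientation class.

**The theta class of a fibrewise embedding.**

**Index Lemma.** *A fibrewise embedding $N\subset B\times\mathbb R^5$ of an oriented $F$-bundle determines a theta class $m$, naturally with respect to pull-backs. It has the following properties.*

*(a) If $B$ is a finite complex, then $\lambda(m)=0$.*

*(b) For the trace of a loop $\gamma$ in $E$ we have $m=(g-1)\omega\times1+W(\gamma)\times\theta$.*

*(c) If $B$ is a finite complex and $N\subset B\times\mathbb R^4$, then $2m+e=0$.*

*Construction of $m$.* Denote by

- $X\subset B\times S^5$ the fibrewise exterior of $N$;
- $\pi:Y\to N$ its fibrewise boundary, i.e. the normal $S^2$-bundle;
- $\tau'$ the oriented tangent bundle along the fibres of $\pi$.

The bundle $X\to B$ has simply-connected fibres and has the section $B\times\infty$. By the Serre spectral sequence there is a unique $y\in H^2(X)$ which is 1 on the meridian and vanishes on this section.

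The vertical tangent bundle of $q:=p\pi:Y\to B$ is $\pi^*\tau\oplus\tau'$. It has a complex structure, being a sum of oriented plane bundles. It also has a spin structure coming from $S^5$. The two structures determine a square root $L_s$ of its determinant bundle. The corresponding push-forwards in $K$-theory differ by this square root:
$$2s=\pi^*e+e(\tau')\qquad\text{and}\qquad q_!^{spin}(L)=q_!(L\otimes L_{-s}).$$

Both $y$ and $s$ have value 1 on the fibre of $\pi$. By the Gysin sequence there is a unique $m\in H^2(N)$ such that
$$\pi^*m=y|_Y-s .$$

*Proof of (a), and that $m$ is a theta class.* The family $Y$ bounds $X$ fibrewise. Both the spin structure and $L_y$ extend over $X$. So $q_!^{spin}(L_y)=0$.

The Dolbeault cohomology of $\mathbb CP^1$ with trivial coefficients consists of the constants. So $\pi_!1=1$. Therefore
$$0=q_!^{spin}(L_y)=p_!\pi_!(\pi^*L_m)=p_!L_m\in K(B).$$
The virtual rank of $p_!L_m$ is $\langle m,[F]\rangle+1-g$, so $m$ is a theta class. The first Chern class of $p_!L_m$ is $\lambda(m)$, so $\lambda(m)=0$. ∎

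*Proof of (b).* Choose an untwisted lift of $\gamma$ given by isometries of normal bundles. It identifies $Y$ with $\partial C\times S^1$. It also identifies $\pi^*\tau\oplus\tau'$ with a bundle pulled back from $\partial C$.

The group $H^2(Y)$ is torsion-free, so $s$ is pulled back from $\partial C$ too. Hence $m$ and $y|_Y$ have the same $\theta$-component, which is $W(\gamma)$. ∎

*Proof of (c).* The fifth coordinate vector defines a section $\xi:N\to Y$. Moving along vertical rays deforms $\xi$ into $B\times\infty$ within the complement of $N$. So $\xi^*y=0$.

The bundle $\xi^*\tau'$ is the normal bundle of $N$ in $B\times\mathbb R^4$. Its Euler class vanishes because a large translation moves $N$ off itself. Hence
$$2m+e=\xi^*(2y-e(\tau'))=0.\qquad∎$$

**Proof of the Commutator Lemma.**

The theta class of the tautological family over $\mathcal E$ gives a map $\mathcal E\to\mathcal J$ over $B\mathcal D$. By the Index Lemma (a), the pull-back of $\lambda$ vanishes on every finite complex mapping to $\mathcal E$.

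The group $\pi_1E$ was shown to be finitely generated in §2 without using the present lemma. The group $\operatorname{Mod}_g$ is finitely generated too. Hence so is $H_1(\mathcal E)$. The universal coefficient theorem now shows that the pull-back of $\lambda$ is zero. So our map lifts to
$$\Phi:\mathcal E\to\Theta .$$
On the homotopy fibres over $B\mathcal D$ it gives a map $\Phi_F:E\to\Theta_F$, where $\Theta_F\to J$ is the restriction of the circle bundle.

We have $\pi_1J=H^1(F)$ and $\pi_2J=H^0(F)$. Let us compute $\lambda$ on $J$ using $(*)$.

- For a map $S^2\to J$, the class $2m+e\in H^2(F\times S^2)$ is pulled back from $S^2$. So $\lambda=0$.
- Take $a,b\in H^1(F)$. The theta class $(g-1)\omega\times1+a\times\theta_1+b\times\theta_2$ on $F\times S^1\times S^1$ defines a torus in $J$ whose coordinate circles represent $a$ and $b$. Here $2m+e=2(a\times\theta_1+b\times\theta_2)$. So $\lambda=\pm\langle a\cup b,[F]\rangle$, with a fixed sign.

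By the first computation, $H:=\pi_1\Theta_F$ is a central extension of $H^1(F)$ by $\mathbb Z$. In a circle bundle over a torus, the commutator of lifts of the coordinate circles is the fibre raised to the Euler number. So the second computation gives the required commutator pairing.

By the Index Lemma (b), the homomorphism $(\Phi_F)_*:\pi_1E\to H$ covers $W$. ∎

This completes the proof of the Classification Theorem. That proof also shows that $(\Phi_F)_*$ is an isomorphism for $g\ge1$.

**Proof of the Motion Group Theorem.**

*Proof of (a).* Apply the five lemma to the homotopy sequences of the fibrations $E\to\mathcal E\to B\mathcal D$ and $\Theta_F\to\Theta\to B\mathcal D$. ∎

*Proof of (b).* The necessity is the Index Lemma (a).

Conversely, a theta class with $\lambda(m)=0$ gives a lift to $\Theta$ of the classifying map $B\to B\mathcal D$. A fibrewise embedding amounts to a lift to $\mathcal E$.

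The fibres $E$ and $\Theta_F$ are connected and $(\Phi_F)_*$ is surjective. So, after a vertical homotopy, the given lift comes from $\mathcal E$ over the 1-skeleton of $B$. The obstruction to extending over a 2-cell lies in $\pi_1E$ and is killed by $(\Phi_F)_*$. Hence it is trivial. ∎

*Proof of (c).* For $g\ge2$ the space $B\mathcal D$ is aspherical by the Earle–Eells theorem. This gives the extension.

Suppose that it splits. Let $B$ be a finite 2-skeleton of $B\mathcal D$. The splitting lifts $B\to B\mathcal D$ to $\mathcal E$. So the bundle over $B$ has a theta class $m$ with $\lambda(m)=0$.

The class $2m+e$ vanishes on the fibre. Also,
$$H^1(B;H^1(F;\mathbb Q))=H^1(\operatorname{Mod}_g;H^1(F;\mathbb Q))=0$$
by [Mo89]. By the Serre spectral sequence, $2m+e$ is rationally pulled back from $B$.

Every oriented $F$-bundle over a closed oriented surface is induced from the bundle over $B$. On its total space we then have $(2m+e)^2=0$. So its signature is zero by $(*)$. For $g\ge3$ this contradicts [Me73]. ∎

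## 4. Proof of the Embedding and Compression Theorems

**Proof of the Embedding Theorem.**

Let $N\to B$ be an oriented $F$-bundle over a closed connected oriented surface. Denote by $\sigma$ and $\chi$ the signature and the Euler characteristic of $N$. We use two known results:

- $\sigma=0$ if $g\le2$ [Me73];
- $2|\sigma|\le\chi$ if $N$ is aspherical [Ko98].

**Lattice Lemma.** *Suppose that $g\ge2$ and $B\ne S^2$. Then the lattice $\Lambda:=H^2(N)/\mathrm{torsion}$ has a characteristic element $c$ which vanishes on the fibre and satisfies $c^2=\sigma$.*

*Proof.* The class dual to the fibre is non-zero in $\Lambda$, because $e$ is non-zero on the fibre. So it is a multiple of a primitive element $\phi$ with $\phi^2=0$.

Choose $\psi\in\Lambda$ with $\phi\psi=1$ and $\varepsilon:=\psi^2\in\{0,1\}$. The orthogonal complement $\Lambda'$ of $\phi$ and $\psi$ is unimodular and has signature $\sigma$. Since $b_1(N)\ge2$, we have
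$$\operatorname{rk}\Lambda'=\chi+2b_1(N)-4\ge\chi\ge2|\sigma| .$$
So $\Lambda'$ is zero or indefinite. In each case it has a characteristic element $c'$ with $(c')^2=\sigma$.

- If $\Lambda'=0$, take $c'=0$.
- If $\Lambda'$ is odd and indefinite, then it is diagonal. Take for $c'$ the sum of the basis vectors.
- If $\Lambda'$ is even and indefinite, then $8$ divides $\sigma$, and $\Lambda'$ has a hyperbolic summand with standard basis $h_1,h_2$. Take $c'=2h_1+\frac\sigma4h_2$.

Now $c:=c'+\varepsilon\phi$ has the required properties. ∎

*Proof of the Embedding Theorem.* If $g=0$, then by Smale's theorem $N$ is the sphere bundle of an oriented 3-dimensional vector bundle. Its sum with an oriented plane bundle having the same $w_2$ is trivial. This gives a fibrewise embedding in $\mathbb R^5$.

If $g=1$, then $0$ is a theta class, and $\lambda(0)=\sigma/4=0$ by $(*)$. Apply the Motion Group Theorem (b).

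If $g\ge2$ and $B=S^2$, then the bundle is trivial.

In the remaining case take $c$ from the Lattice Lemma. The class $e$ reduces modulo 2 to $w_2(N)$, so it is characteristic too. Hence $c=2m+e$ in $\Lambda$ for some $m\in H^2(N)$. Since $c$ vanishes on the fibre, $m$ is a theta class. By $(*)$ we have $\lambda(m)=0$. Apply the Motion Group Theorem (b).

Finally, if $N$ embeds fibrewise in $\mathbb R^4$, then $\sigma=0$ by $(*)$ and the Index Lemma (a), (c). ∎

**Proof of the Compression Theorem.**

*Proof of (a).* Let $\gamma$ be a loop of embeddings in $\mathbb R^4$. By the Index Lemma (b), (c) we have $2W(\gamma)=0$. So $W(\gamma)=0$. It remains to show that $\eta(\gamma)$ is even.

The trace $F\times S^1\subset S^4\times S^1$ is oriented, null-homologous and of codimension 2. Take a class $z$ in the first cohomology of its complement with value 1 on the meridian circle. This class is dual to a Seifert hypersurface $V$ bounded by the trace.

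The following three vector fields frame the normal bundle of the trace in $S^5\times S^1$:

- the inward normal in $V$;
- the normal to $V$ in $S^4\times S^1$;
- the normal to $S^4$ in $S^5$.

So they define a framed lift of $\gamma$. Replacing $z$ by $z+\theta$ changes the framing by one full turn along $S^1$. Hence we may assume that the lift is untwisted.

Regard $F$ as the section of $\partial C$ given by the first vector. Set
$$Z:=(V\cap C_\gamma)\cup F\times D^2\subset Q_\gamma .$$
This closed oriented 4-manifold meets the meridian sphere once. So it is dual to $\pm y$.

The second and third vector fields frame the normal bundle of $V\cap C_\gamma$. On $\partial C\times S^1$ they do not depend on the $S^1$-coordinate, so they extend over $F\times D^2$. Thus $Z$ has trivial normal bundle in the spin manifold $Q_\gamma$.

It follows that $Z$ is spin, $y^3=0$ and $p_1y=\pm3\sigma(Z)$. So $\eta(\gamma)=\pm\sigma(Z)/8$. This is even by Rokhlin's theorem. ∎

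*Proof of (b).* We use two known results.

- For $g\ge9$ there is an $F$-bundle $N\to B$ over a closed connected oriented surface which has signature 16 and a fibrewise spin structure of Arf invariant zero. Indeed, on the corresponding moduli space the class $\kappa_1$ is, modulo torsion, exactly 48 times a generator [RW12], and $\kappa_1$ evaluates to $e^2=3\sigma$.
- Every orientation-preserving diffeomorphism of the standard surface $F\subset S^4$ that preserves the Rokhlin quadratic form extends to an orientation-preserving diffeomorphism of $S^4$ [Hi02]. This form has Arf invariant zero.

Compose such an extension with a suitable diffeomorphism supported in a ball missing $F$. This makes it isotopic to the identity. So if $\varphi$ preserves the Rokhlin form, then $f$ and $f\varphi$ are isotopic in $S^4$. By general position they are isotopic in $\mathbb R^4$.

Let $B_0$ be the complement of an open disc in $B$. Identify the fibre over a point of $\partial B_0$ with $F$ so that the quadratic form of its spin structure is the Rokhlin form. The surface $B_0$ retracts to a wedge of circles, and the monodromies preserve this form. Hence $N|_{B_0}$ embeds fibrewise in $\mathbb R^4$.

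The bundle is trivial over the removed disc. So over $\partial B_0$ we obtain a loop $\gamma$ in $\operatorname{Emb}(F,\mathbb R^4)$ based at $f$. We claim that $\gamma=t^{\pm2}$ in $\pi_1E$.

By (a) we have $W(\gamma)=0$. So the composition $B_0\to\mathcal E\to\mathcal J$ extends to a lift $B\to\mathcal J$ of the classifying map of $N$. Let $m\in H^2(N)$ be the corresponding theta class.

By the Index Lemma (c), the class $2m+e$ vanishes over $B_0$. Therefore it is a multiple of the class dual to the fibre, and its square is zero. By $(*)$ we get
$$\lambda(m)=-16/8=-2 .$$

Thus the pull-back of $\Theta\to\mathcal J$ to $B$ has Euler number $-2$. The map $\Phi$ gives a section of this circle bundle over $B_0$. So $(\Phi_F)_*\gamma$ is the fibre circle raised to the power $\pm2$. The isomorphism $(\Phi_F)_*$ sends $t$ to a generator of the centre. Hence $\gamma=t^{\pm2}$. ∎

## 5. Some remarks and questions

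(1) Let $F$ be orientable and $w\in H^1(F)$. Denote by $d(w)$ the divisibility of $w$, with $d(0)=0$. Free homotopy classes of loops in $E$ are conjugacy classes in $\mathcal H_g$. So those with Whitney invariant $w$ are in bijection with $\mathbb Z_{d(w)}$. This has the same form as the count of embeddings of 3-manifolds in $\mathbb R^6$ in [Sk08]. For loops, the indeterminacy is explained by conjugation.

(2) The Embedding Theorem does not extend to all 2-dimensional bases. The proof of the Motion Group Theorem (c) shows that for $g\ge3$ the universal bundle over the 2-skeleton of $B\mathcal D$ has no fibrewise embedding in $\mathbb R^5$. Yet its pull-back to every closed oriented surface has one.

(3) The assumption $g\ge9$ in the Compression Theorem (b) is used only to obtain a bundle of signature 16 with an even fibrewise spin structure. We do not know the least genus for which $t^2$ comes from a loop of unknotted surfaces in $\mathbb R^4$.
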